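\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fz}{{\mathfrak z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nearly torsion-parallel manifolds]{Nearly torsion-parallel Hermitian manifolds with constant holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A compact Hermitian manifold with constant Chern holomorphic sectional curvature $c$ was long conjectured to be K\"ahler or Chern flat. This is now known for $c\neq 0$. For $c=0$ it is true in complex dimension at most $3$, false in dimension at least $7$, and open in between. Wang and Zheng proved it for balanced Bismut torsion-parallel (BTP) metrics, first on fourfolds and then in all dimensions. We assume only that the Chern torsion satisfies $(\nabla_xT)(x,y)=0$ for all vectors $x,y$ of type $(1,0)$. This condition holds for all BTP metrics, for all compact Chern flat manifolds, and for the counterexamples modeled on the seven-dimensional affine quadric. We classify the compact manifolds that satisfy it and have constant holomorphic sectional curvature. When $c=0$, the universal cover is the product of a complex Lie group and copies of that quadric. Hence the conjecture holds for this class precisely in dimensions at most $6$, and it holds in every dimension when the Bismut curvature is of type $(1,1)$.
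\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Let $(M^n,g)$ be a connected Hermitian manifold with Chern connection $\nabla$, torsion $T$ and curvature $R$. Its holomorphic sectional curvature is $H(x)=R_{x\bar xx\bar x}/|x|^4$, where $x\neq0$ is of type $(1,0)$. We are concerned with the following problem.

\begin{conjecture}[{\bf Constant Holomorphic Sectional Curvature Conjecture}]\label{conj}
If $M$ is compact and $H$ is a constant $c$, then $g$ is K\"ahler or Chern flat.
\end{conjecture}

In the first case $M$ is a complex space form. In the second, Boothby \cite{Boothby} showed that $\nabla T=0$ and that $M$ is covered by a complex Lie group with a left-invariant metric.

For surfaces the conjecture is due to Balas and Gauduchon \cite{BG} and to Apostolov, Davidov and Mu\v{s}karov \cite{ADM}. After work of Qin and Tian \cite{QT}, the case $c\neq0$ was settled in all dimensions by Wang and Zheng \cite{WZ3}. For $c=0$, S.~Chen and Zheng \cite{CZ3} completed the case of threefolds, while Qin and Tian \cite{QT} used compact quotients of the seven-dimensional affine quadric to disprove the conjecture for every $n\geq7$. The case $c=0$, $4\leq n\leq6$, is open.

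A metric is {\em Bismut torsion-parallel} (BTP) if the Bismut connection $\nabla^b$ has parallel torsion, or equivalently $\nabla^bT=0$ \cite{ZZ}. Chen and Zheng \cite{CZ1} proved the conjecture for non-balanced BTP manifolds and for balanced BTP threefolds. Wang and Zheng proved it for balanced BTP fourfolds \cite{WZ1}, and later for balanced BTP manifolds of any dimension \cite{WZ2}. See also \cite{HW,CZ2} for $c\neq0$. The BTP condition is far from necessary for the conclusion: a compact Chern flat manifold can be BTP only if its covering group is reductive \cite{PZ}.

We call $g$ {\em nearly torsion-parallel} (NTP) if
\begin{equation}\label{eq:NTP}
(\nabla_xT)(x,y)=0\qquad\text{for all $x,y$ of type $(1,0)$.}
\end{equation}
Nothing is assumed about derivatives of $T$ in $(0,1)$ directions. On vectors of type $(1,0)$, each Gauduchon connection has the form $\nabla_xy-\epsilon\,T(x,y)$, with $\epsilon=1$ for $\nabla^b$, and the left side of \eqref{eq:NTP} does not depend on $\epsilon$. So every metric whose torsion is parallel for some Gauduchon connection is NTP. This includes all BTP metrics and all compact Chern flat manifolds.

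Let $Q^7=\{z\in\C^8: z_1^2+\cdots+z_8^2=1\}$. The group ${\rm Spin}_0(1,7)$ acts transitively on $Q^7$ through a half-spin representation, with isotropy the compact group $G_2$ \cite{KY}. So $Q^7$ has an invariant Hermitian metric $g_Q$, unique up to scale. Our main result is the following.

\begin{theorem}\label{thm}
Let $(M^n,g)$ be a compact NTP manifold with constant Chern holomorphic sectional curvature $c$. If $c\neq0$, then $g$ is K\"ahler. If $c=0$, then the universal cover of $M$ is holomorphically isometric to a product
$$(G,g_0)\times(Q^7,\lambda_1g_Q)\times\cdots\times(Q^7,\lambda_rg_Q),\qquad r\geq0,\ \lambda_i>0,$$
where $G$ is a complex Lie group, possibly trivial, and $g_0$ is a left-invariant Hermitian metric.
\end{theorem}

The metric $g_Q$ is NTP, has $H=0$ and is not Chern flat (Lemma \ref{lem:quadric}), so the quadric factors do occur. The new content of the theorem is the case $c=0$. The case $c\neq0$ is contained in \cite{WZ3}, and we include a direct proof only because it is short.

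\begin{corollary}\label{cor}
Let $(M^n,g)$ be a compact Hermitian manifold with constant Chern holomorphic sectional curvature.
\begin{enumerate}
\item If $n\leq6$, then $g$ is K\"ahler or Chern flat if and only if it is NTP. This fails for every $n\geq7$.
\item For any $n$, $g$ is K\"ahler or Chern flat if and only if its Bismut curvature is of type $(1,1)$.
\end{enumerate}
\end{corollary}

Either part contains the main theorem of \cite{WZ1}, and the second contains the compact case of \cite{WZ2}.

Here is an outline of the proof. For BTP metrics $T$ is a Lie bracket on each tangent space, and $R$ is an algebraic function of $c$ and $T$. The proof in \cite{WZ2} rests on these two facts, the viewpoint of the torsion as a bracket going back to Ni and Zheng. Neither fact is available under \eqref{eq:NTP}. Instead $T$ is a {\em Malcev} bracket, as happens for the tangent algebra of a Moufang loop and for the Cartan--Schouten parallelisms of $S^7$. In \S4 we show that $g$ is balanced and that the characteristic polynomial of $T(x,\cdot)$ is parallel. This produces a parallel ideal on which the bracket is nilpotent. The main step, in \S5, shows that such an ideal carries no curvature. It uses entire curves tangent to the center and two sum-of-squares identities. What remains is semisimple, and in \S6 we show that its Lie summands are flat while each non-Lie summand gives a factor $Q^7$.

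We end the introduction with two remarks. First, we do not settle Conjecture \ref{conj} in dimensions $4$, $5$ and $6$. By Corollary \ref{cor}, it is equivalent there to the assertion that $H=0$ forces \eqref{eq:NTP} on a compact manifold. Second, the BTP theorem of \cite{WZ2} is local, whereas our argument for $c=0$ uses compactness.

\section{Preliminaries}

Write $V=T^{1,0}M$. The Hermitian product $\langle\,,\rangle$ is linear in its first argument, and $\{e_k\}$ is a local unitary frame. Put $T_x=T(x,\cdot)$ and $R_{x\bar yz\bar w}=\langle R_{x\bar y}z,w\rangle$, so that $R_{x\bar y}^*=R_{y\bar x}$. Let $\nabla=\nabla'+\nabla''$ be the decomposition into types. Since $(\nabla')^2=0$, a subbundle preserved by $\nabla'$ is locally spanned by sections killed by $\nabla'$. A dot denotes the action of an endomorphism on tensors as a derivation. On barred vectors, $R_{x\bar y}\cdot\bar z=-\overline{R_{y\bar x}z}$.

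Let $J(x,y,z)$ be the cyclic sum of $T(T(x,y),z)$. The Bianchi and Ricci identities read
\begin{gather}
(\nabla_{\bar y}T)(x,z)=R_{z\bar y}x-R_{x\bar y}z,\label{eq:B1}\\
(\nabla_xT)(y,z)+(\nabla_yT)(z,x)+(\nabla_zT)(x,y)=-J(x,y,z),\label{eq:B2}\\
(\nabla_xR)_{z\bar y}-(\nabla_zR)_{x\bar y}=-R_{T(x,z)\bar y},\label{eq:B3}\\
\nabla^2_{x,\bar y}-\nabla^2_{\bar y,x}=R_{x\bar y}\,\cdot\ ,\qquad \nabla^2_{x,y}-\nabla^2_{y,x}=-\nabla_{T(x,y)}.\label{eq:Ric}
\end{gather}

We also regard $R$ as the self-adjoint operator on $V\otimes V$ given by $\langle R(x\otimes z),y\otimes w\rangle=R_{x\bar yz\bar w}$. For $u\in V\otimes V$, let $u^+$ and $u^-$ be its symmetric and skew parts. Put
$$L(x,z)=L(x\otimes z)=\big(R(x\otimes z)\big)^+ .$$
Then $H=c$ if and only if $L(x,x)=c\,x\otimes x$ for all $x$. For $c=0$ this means
\begin{equation}\label{eq:H0}
R_{x\bar yz\bar w}+R_{z\bar yx\bar w}+R_{x\bar wz\bar y}+R_{z\bar wx\bar y}=0,
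\end{equation}
that is, $R(S^2V)\subset\Lambda^2V$. In that case the self-adjoint operator $R$ is determined by its restriction to $\Lambda^2V$. So by \eqref{eq:B1}, $R$ is a real-linear function of $\nabla''T$.

The next lemma is known; see \cite{QT} and \cite[Lemma 4.2]{WZ3}.

\begin{lemma}\label{lem:L}
If $H$ is constant, then $g$ is real analytic, and
\begin{equation}\label{eq:L}
2(\nabla_pL)(x,z)=L(T(x,z),p)-L(T(p,x),z)+L(T(p,z),x).
\end{equation}
\end{lemma}

\begin{proof}
The equation $H=c$ is an analytic quasilinear system of second order for $g$. Its symbol at a real covector $\xi\neq0$ sends a Hermitian form $h$ to the quartic $-|\xi(x)|^2h(x,\bar x)$, so it is injective. Composing with the formal adjoint of the principal part, frozen at a point, gives a determined elliptic system near that point. Analyticity follows from \cite{Morrey}.

The tensor $\nabla_pL$ is skew, and \eqref{eq:B3} gives $(\nabla_pL)(x,z)-(\nabla_xL)(p,z)=-L(T(p,x),z)$. These two properties determine $\nabla'L$, and the expression in \eqref{eq:L} has both.
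\end{proof}

From now on square brackets denote pointwise brackets on $V$, never commutators of vector fields.

\begin{lemma}\label{lem:Malcev}
If $g$ is NTP and $[x,y]=T(x,y)$, then
\begin{gather}
\nabla_pT=-\tfrac13J(p,\cdot,\cdot)=\tfrac13\,T_p\cdot T,\label{eq:dT}\\
J(x,[x,y],z)=J(x,y,[x,z])=[J(x,y,z),x].\label{eq:Malcev}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:NTP}, $\nabla'T$ is totally skew, so \eqref{eq:B2} gives \eqref{eq:dT}. Apply the second identity of \eqref{eq:Ric} to $T$ and evaluate on $(x,z)$. Since $(\nabla^2_{y,x}T)(x,z)=0$, we obtain
$$(\nabla_xJ)(x,y,z)=-J(x,[x,y],z).$$
The left side is skew in $y,z$, which gives the first equality of \eqref{eq:Malcev}. Differentiating the definition of $J$ with \eqref{eq:dT} gives
$$-3(\nabla_xJ)(x,y,z)=[J(x,y,z),x]+J(x,[x,y],z)+J(x,y,[x,z]),$$
and the second equality follows.
\end{proof}

Identity \eqref{eq:Malcev} says that each fiber of $V$ is a Malcev algebra. We use two classical theorems on finite-dimensional complex Malcev algebras, for which we refer to \cite{Kuzmin}.
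\begin{itemize}
\item[(M1)] If every $\ad_x$ is nilpotent, then the algebra is nilpotent. In particular, if it is non-zero then so is its center.
\item[(M2)] If there is no non-zero abelian ideal, then the Killing form $\tr(\ad_x\ad_y)$ is non-degenerate and the algebra is a direct sum of simple ideals. Each of these is a Lie algebra or is isomorphic to the seven-dimensional non-Lie algebra $\M$ of complexified imaginary octonions.
\end{itemize}

A {\em null ideal} is a parallel subbundle $\fa\subset V$ such that $T(V,\fa)\subset\fa$ and $R_{x\bar yz\bar w}=0$ whenever one of $x,y,z,w$ lies in $\fa$. The zero subbundle is an example. The {\em reduced bracket} $B(x,y)=[x,y]=\ad_xy$ of $\fa$ is the orthogonal projection of $T(x,y)$ to $\fa^\perp$. It satisfies $[\fa,V]=0$. Identities \eqref{eq:B1}, \eqref{eq:B3}, \eqref{eq:L}, \eqref{eq:dT} and \eqref{eq:Malcev} remain true with $B$ in place of $T$ and with $J$ formed from $B$. We use them in this form whenever a null ideal has been fixed.

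\begin{lemma}\label{lem:traces}
Let $g$ be NTP, fix a null ideal, and put $f_j(v)=\tr(\ad_v^j)$. Then $\nabla'f_j=0$ and $\ad_p\cdot f_j=0$ for all $j\geq1$ and $p\in V$.
\end{lemma}

\begin{proof}
By \eqref{eq:Malcev}, $J(p,v,\cdot)$ anticommutes with $\ad_v$. So for $j\geq2$,
$$(\nabla_pf_j)(v)=-\tfrac j3\tr\big(\ad_v^{j-1}J(p,v,\cdot)\big)=0.$$
Let $v$ be a local section with $\nabla'v=0$, and let $a_1,\dots,a_n$ be the eigenvalues of $\ad_v$. The product of $\lambda\pm a_1\pm\cdots\pm a_n$ over all signs is a monic polynomial in $\lambda$. Its coefficients are polynomials in $f_2(v),f_4(v),\dots$, hence antiholomorphic. Its continuous root $f_1(v)$ is therefore antiholomorphic, so $\nabla'f_1=0$. Finally, \eqref{eq:dT} gives $\ad_p\cdot f_j=3\nabla_pf_j$.
\end{proof}

\section{NTP manifolds with \texorpdfstring{$c\neq0$}{c != 0}}

\begin{proposition}\label{prop:nonzero}
An NTP metric with $H=c\neq0$ is K\"ahler.
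\end{proposition}

\begin{proof}
Write $[\,,]=T$. Take sections $u,v$ killed by $\nabla'$ and put $w=[u,v]$. Then $\nabla_uw=\nabla_vw=0$ by \eqref{eq:NTP}. By \eqref{eq:L}, $(\nabla_uL)(u,v)=L(w,u)$ and $(\nabla_vL)(u,v)=L(w,v)$. So \eqref{eq:Ric} gives
$$(\nabla_uL)(w,v)-(\nabla_vL)(w,u)+(\nabla_wL)(u,v)=0.$$
Using \eqref{eq:L} again, we obtain a special case of \cite[Lemma 4.6]{WZ3}:
\begin{equation}\label{eq:star}
3c\,w\otimes w+L([u,w],v)-L([v,w],u)=0.
\end{equation}
If $[u,v]=av$, this reads $4ca^2v\otimes v=0$. So every $\ad_u$ is nilpotent. If $T\neq0$ at some point, then by (M1) there are $u,v$ for which $w$ is non-zero and central. This contradicts \eqref{eq:star}.
\end{proof}

\section{NTP manifolds with \texorpdfstring{$c=0$}{c = 0}: parallel tensors}

Put $\tau(x)=\tr T_x$, so that $g$ is balanced if and only if $\tau=0$. Define
$$\rho_1(x,\bar y)=\sum_kR_{x\bar yk\bar k},\qquad\rho_2(x,\bar y)=\sum_kR_{k\bar kx\bar y},\qquad\rho_3(x,\bar y)=\sum_kR_{k\bar yx\bar k}.$$
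Tracing \eqref{eq:B1}, and tracing \eqref{eq:H0} when $H=0$, we get
\begin{equation}\label{eq:rho}
(\nabla_{\bar y}\tau)(x)=(\rho_3-\rho_1)(x,\bar y),\qquad (\rho_1+\rho_2)(x,\bar x)+2\,{\rm Re}\,\rho_3(x,\bar x)=0.
\end{equation}
For a $(1,0)$ vector field $W$ put $\dv W=\sum_k\langle\nabla_kW,e_k\rangle$. On a compact manifold, $\int(\dv W+\tau(W))=0$. If $g$ is also balanced, integration by parts gives Bochner's formula for any tensor $\Theta$:
\begin{equation}\label{eq:Bochner}
\int|\nabla'\Theta|^2-\int|\nabla''\Theta|^2=\int\sum_k\langle R_{k\bar k}\cdot\Theta,\Theta\rangle .
\end{equation}

\begin{proposition}\label{prop:parallel}
Let $(M,g)$ be a compact NTP manifold with $H=0$. Then $g$ is balanced, $\rho_2=-3\rho_1$, and for every null ideal the polynomials $f_j$ are parallel.
\end{proposition}

\begin{proof}
Write $\tau=\langle\cdot,X\rangle$. Lemma \ref{lem:traces} with $\fa=0$ says that $X$ is a holomorphic vector field. Along its integral curves $\C\to M$ we have $\partial\bar\partial|X|^2=|\nabla_XX|^2$, because $H=0$. A bounded subharmonic function on $\C$ is constant, so $\nabla_XX=0$ and $\bar X|X|^2=0$. Now \eqref{eq:rho} gives $\rho_2(X,\bar X)=-3\rho_3(X,\bar X)$.

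Let $\phi=\dv X+|X|^2$. By \eqref{eq:Ric}, $\bar X\phi=-\rho_3(X,\bar X)$, and therefore
$$\sum_k\nabla^2_{k,\bar k}|X|^2=|\nabla X|^2-\rho_2(X,\bar X)=|\nabla X|^2-3\bar X\phi .$$
The left side has integral $-\int\bar X|X|^2=0$, and $\int\bar X\phi=-\int|\phi|^2$. So $\nabla X=0$ and $\phi=0$, whence $X=0$. Thus $g$ is balanced, and \eqref{eq:rho} gives $\rho_3=\rho_1$ and $\rho_2=-3\rho_1$.

By Lemma \ref{lem:traces}, the metric dual $S$ of $f_j$ is a holomorphic section of $S^jV$. With repeated indices summed, let
$$I=\int(\rho_1)_{a\bar b}\,S^{a\,i_2\cdots i_j}\,\overline{S^{b\,i_2\cdots i_j}} .$$
Then \eqref{eq:Bochner} gives $\int|\nabla S|^2=-3jI$. On the other hand, integration by parts and \eqref{eq:Ric} give
$$\int|\dv S|^2=\int(R_{a\bar b}\cdot S)^{a\,i_2\cdots i_j}\,\overline{S^{b\,i_2\cdots i_j}}=I+(j-1)\int R_{a\bar bp\bar q}\,S^{ap\,i_3\cdots i_j}\,\overline{S^{bq\,i_3\cdots i_j}} .$$
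The last integrand vanishes by \eqref{eq:H0}. Hence $I\geq0$ and $\nabla S=0$.
\end{proof}

\section{NTP manifolds with \texorpdfstring{$c=0$}{c = 0}: the nilpotent part}

We will use Liouville's theorem in the following form.

\begin{lemma}\label{lem:Liouville}
Let $\Sigma$ be a complete real analytic Hermitian manifold, and let $\fz\subset V$ be a subbundle over an open set. Suppose that for all sections $t,t'$ of $\fz$, the vectors $\nabla_tt'$, $\nabla_{\bar t}t'$ and $T(t,t')$ lie in $\fz$, and $R_{t\bar t'}=0$. Then each $t\in\fz$ is the initial velocity of a holomorphic curve $\gamma:\C\to\Sigma$ with parallel velocity $\gamma'$.

Moreover, let $\Theta$ be a bounded real analytic tensor field along $\gamma$. If $\nabla_{\gamma'}\Theta$ is parallel near $0$, in particular if it vanishes there, then $\Theta$ is parallel along $\gamma$.
\end{lemma}

\begin{proof}
The distribution $\fz\oplus\bar\fz$ is integrable, and its leaves are totally geodesic Chern flat complex submanifolds. On a leaf, $t$ extends locally to a parallel vector field, which is holomorphic. Its complex integral curve is $\gamma(\zeta)=\exp(\zeta t+\bar\zeta\bar t)$, where $\exp$ is the exponential map of $\nabla$. Since $\nabla$ is metric and $\Sigma$ is complete, $\gamma$ is defined on all of $\C$. By analyticity, $\gamma$ is everywhere holomorphic, $\gamma'$ is parallel, and $\gamma^*V$ is flat. In a parallel unitary frame of $\gamma^*V$, the components of $\Theta$ have constant $\partial_\zeta$-derivative. So they are bounded harmonic functions on $\C$, hence constant.
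\end{proof}

\begin{proposition}\label{prop:nil}
Let $\Sigma$ be a complete simply connected NTP manifold with $H=0$, on which $T$ and each of its covariant derivatives are bounded. Suppose that $\Sigma$ has a null ideal $\fa$ for which every $\ad_x$ is nilpotent. Then $\Sigma$ is Chern flat.
\end{proposition}

\begin{proof}
Since $R$ is a linear function of $\nabla''T$, it is bounded, as are its covariant derivatives. Enlarging $\fa$ preserves the hypothesis, so we may assume that $\fa$ is a maximal null ideal. Suppose that $\fa\neq V$. By (M1), the center $\fz$ of the reduced bracket strictly contains $\fa$. Let $U$ be a connected open set on which $\fz$ has constant rank. We will prove that $\fz$ is a null ideal over $U$. As $\Sigma$ is analytic and simply connected, it then extends to a null ideal on $\Sigma$, which contradicts maximality.

By \eqref{eq:dT}, $\nabla'$ preserves $\fz$, and $\nabla_tB=0$ for $t\in\fz$. Let $t$ be any local section of $\fz$ with $\nabla't=0$, and put
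$$s_y=\nabla_{\bar y}t,\qquad D_y=R_{t\bar y},\qquad\text{so that}\quad D_y^*=R_{y\bar t}.$$
Both $s_y$ and $D_y$ are antilinear in $y$. We write $s_k$, $D_k$ when $y=e_k$. Differentiating $[t,v]=0$ and using \eqref{eq:B1} and \eqref{eq:Ric}, we get
\begin{equation}\label{eq:s}
[s_y,v]=-(\nabla_{\bar y}B)(t,v)=D_yv-R_{v\bar y}t,\qquad(\nabla_ps)_y=R_{p\bar y}t .
\end{equation}
In particular $[s_y,v]$ depends only on the value of $t$ at the point. Our aim is to prove that it vanishes.

\medskip
\noindent{\bf Claim 1.} For every $t'\in\fz$ and $y,v\in V$ we have $R_{t\bar t'}=0$, $s_{t'}\in\fz$, $R_{v\bar t'}t=0$ and $\langle[s_y,v],t'\rangle=0$.
\smallskip

Each assertion is the vanishing of a tensor that is sesquilinear in $(t,t')$, so we may take $t'=t$. By \eqref{eq:s}, $2\langle L(t,v),y\otimes y\rangle=\langle[s_y,v],y\rangle$. Apply $\nabla_p$ to this tensor identity. By \eqref{eq:L}, \eqref{eq:dT} and \eqref{eq:s},
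$$-\tfrac12\langle[s_y,[p,v]],y\rangle=\langle[R_{p\bar y}t,v],y\rangle-\tfrac13\langle J(p,s_y,v),y\rangle .$$
Now put $y=t$, and write
$$\omega(u,v)=\langle[u,v],t\rangle,\qquad F=R_{t\bar t}=F^*,\qquad Y=s_t,\qquad N=\ad_Y .$$
Since $R_{p\bar t}t=(F-N)p$ by \eqref{eq:s}, we obtain
\begin{equation}\label{eq:S}
\omega((F-N)p,v)=\tfrac13\langle J(p,Y,v),t\rangle-\tfrac12\,\omega(Y,[p,v]).
\end{equation}
Let $K$ be the kernel of the skew form $\omega$. Taking $p=t$ in \eqref{eq:S} shows that $Ft\in K$. We also have
$$2\langle v,Ft\rangle=2R_{t\bar tv\bar t}=\omega(Y,v).$$
For $v=Ft$ this gives $Ft=0$, and then it gives $Y\in K$. Hence
$$\langle J(p,Y,v),t\rangle=-\omega(Np,v)-\omega(p,Nv).$$
Insert this in \eqref{eq:S}, and also in \eqref{eq:Malcev} with $x=Y$. The results are
\begin{equation}\label{eq:FN}
3\,\omega(Fp,v)=2\,\omega(Np,v)-\omega(p,Nv),\qquad\omega(N^2p,v)+\omega(Np,Nv)=0.
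\end{equation}
Next, $R_{t\bar yv\bar t}=\overline{R_{y\bar tt\bar v}}=\langle(F-N^*)v,y\rangle$, and $R_{v\bar yt\bar t}=R_{t\bar yv\bar t}-\omega(s_y,v)$ by \eqref{eq:s}. So \eqref{eq:H0} becomes
\begin{equation}\label{eq:4F}
\omega(s_y,v)=\langle(4F-N-2N^*)v,y\rangle .
\end{equation}
In particular $4F=N+2N^*$ on $K$.

Write $N=(N_{ij})$ and $F=(F_{ij})$ in blocks with respect to $V=K\oplus K^\perp$, where $N_{21}$ maps $K$ to $K^\perp$. Let $\dagger$ denote the adjoint for the non-degenerate form $\omega$ on $K^\perp$. Since $4F_{11}=N_{11}+2N_{11}^*$ is self-adjoint, so is $N_{11}$. We have $4F_{21}=N_{21}+2N_{12}^*$, while \eqref{eq:FN} gives $3F_{21}=2N_{21}$. Hence $N_{12}^*=\frac56N_{21}$. On $K^\perp$, \eqref{eq:FN} reads
$$3F_{22}=2N_{22}-N_{22}^\dagger,\qquad N_{22}^2+N_{21}N_{12}+N_{22}^\dagger N_{22}=0.$$
Therefore
$$9|F_{22}|^2=5\tr N_{22}^2-4\tr(N_{22}^\dagger N_{22})=9\tr N_{22}^2+\tfrac{10}3|N_{21}|^2 .$$
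As $N$ is nilpotent, we conclude that
$$0=\tr N^2=|N_{11}|^2+\tfrac53|N_{21}|^2+\tr N_{22}^2=|N_{11}|^2+\tfrac{35}{27}|N_{21}|^2+|F_{22}|^2 .$$
So $N_{11}$, $N_{21}$, $N_{12}$ and $F$ vanish. Then $N_{22}^\dagger=2N_{22}$, which forces $N_{22}=0$. Thus $N=F=0$, and Claim 1 follows from \eqref{eq:s} and \eqref{eq:4F}.

\medskip
\noindent{\bf Claim 2.} We have $\nabla_{\bar t}B=0$ and $\nabla_tR=\nabla_{\bar t}R=0$. Moreover,
\begin{gather}
D_x^*y=D_y^*x,\qquad R(t\otimes v)=L(t,v),\label{eq:Dsym}\\
(\nabla_xR)_{t\bar y}=0,\qquad(\nabla_{\bar x}R)_{y\bar t}=0,\label{eq:dR}\\
D_xD_y=0.\label{eq:DD}
\end{gather}

By Claim 1 and the inclusion $T(\fz,\fz)\subset\fa$, Lemma \ref{lem:Liouville} applies to $\fz$. Taking $\Theta=B$ gives $\nabla_{\bar t}B=0$. By \eqref{eq:B1} this is the first equation of \eqref{eq:Dsym}. It says that $R_{t\bar xv\bar y}=\langle v,D_x^*y\rangle$ is symmetric in $x,y$, which is the second equation. Consequently $D_yt=0$, so $\nabla_ts=0$ by \eqref{eq:s}. Also $\nabla_tD=0$, since $(\nabla_tL)(t,\cdot)=0$ by \eqref{eq:L}.

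Differentiating $\nabla_tB=0$ in the direction $\bar y$ gives
$$\nabla^2_{t,\bar y}B=D_y\cdot B-\nabla_{s_y}B=D_y\cdot B+\tfrac13J(s_y,\cdot,\cdot).$$
The right side is built from $B$, $D$ and $s$, all of which are killed by $\nabla_t$. So $\nabla^2_{t,t}(\nabla''B)=0$. Apply Lemma \ref{lem:Liouville} first to $\nabla_{\gamma'}(\nabla''B)$ and then to $\nabla''B$. It shows that $\nabla''B$, and hence $R$, is parallel along $\gamma$. Thus $\nabla_tR=\nabla_{\bar t}R=0$, and \eqref{eq:dR} follows from \eqref{eq:B3} and its conjugate.

Differentiating $\nabla_tR=0$ gives
\begin{equation}\label{eq:ddR}
\nabla^2_{t,\bar x}R=D_x\cdot R-\nabla_{s_x}R .
\end{equation}
Evaluate this on $(t,\bar y)$ and use \eqref{eq:dR}. Near $0$, the bounded tensor $(\nabla_{\bar x}R)_{\gamma'\bar y}$ along $\gamma$ has $\nabla_{\gamma'}$-derivative $(R_{\gamma'\bar x}\cdot R)_{\gamma'\bar y}$, which is parallel. By Lemma \ref{lem:Liouville} this derivative vanishes, that is,
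$$D_xD_y-D_yD_x+D_{D_x^*y}=0.$$
The part symmetric in $x,y$ is $D_{D_x^*y}=0$. So $D_z^*D_x^*y=D^*_{D_x^*y}z=0$, which proves \eqref{eq:DD} and Claim 2.

\medskip
\noindent{\bf Claim 3.} We have
\begin{equation}\label{eq:three}
D_x^*s_y=0,\qquad\nabla_{\overline{s_x}}B=-D_x^*\cdot B,\qquad R_{s_x\overline{s_y}}=D_y^*D_x-D_xD_y^* .
\end{equation}

Apply $\nabla_{\bar y}$ to $R_{t\bar t}=0$. By \eqref{eq:dR} we get $R_{s_y\bar t}=0$, which is the first equation in view of \eqref{eq:Dsym}. For the second, apply $\nabla_x$ to $\nabla_{\bar t}B=0$, and note that $\nabla^2_{\bar t,x}B=-\frac13(\nabla_{\bar t}J)(x,\cdot,\cdot)=0$.

For the third, evaluate \eqref{eq:ddR} on $(y,\bar t)$. The left side vanishes, because \eqref{eq:dR} holds for all vectors of $\fz$ and $s_t\in\fz$. Since $D_x^*t=0$ by Claim 1, we obtain
$$(\nabla_{s_x}R)_{y\bar t}=D_xD_y^*-D_y^*D_x-D^*_{D_xy}.$$
On the other hand, by \eqref{eq:B3}, the derivative of $R_{s_x\bar t}=0$, and \eqref{eq:s},
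$$(\nabla_{s_x}R)_{y\bar t}=(\nabla_yR)_{s_x\bar t}-D^*_{[s_x,y]}=-R_{s_x\overline{s_y}}-D^*_{R_{y\bar x}t+[s_x,y]}=-R_{s_x\overline{s_y}}-D^*_{D_xy}.$$
Comparing the two expressions proves Claim 3.

\medskip
Now regard $s$ as the tensor $\sum_ke_k\otimes s_k$, and put $m_v=\sum_ke_k\otimes[s_k,v]$. Thus $\langle m_v,y\otimes w\rangle=\langle[s_y,v],w\rangle$. By \eqref{eq:s}, $m_v=R(t\otimes v)-R(v\otimes t)$. Together with \eqref{eq:H0} and \eqref{eq:Dsym}, this gives
\begin{equation}\label{eq:m}
R(t\otimes v)=\tfrac12m_v^+,\qquad\nabla_vs=R(v\otimes t)=-\tfrac12m_v^+-m_v^- .
\end{equation}

\noindent{\bf Claim 4.} $m_v^-=0$ for all $v$.
\smallskip

By \eqref{eq:Dsym} and \eqref{eq:DD}, $\langle\sum_kD_ke_k,y\rangle=\tr D_y=0$. By \eqref{eq:m}, $4\langle D_xv,y\rangle=\langle[s_x,v],y\rangle+\langle[s_y,v],x\rangle$. Put $x=v=e_k$, sum over $k$, and use $\tr\ad_{s_y}=0$. We obtain
\begin{equation}\label{eq:trace0}
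\sum_kD_ke_k=0,\qquad\sum_k[s_k,e_k]=0.
\end{equation}
Evaluating the second equation of \eqref{eq:three} on $(t,v)$ shows that $m_v\perp s_x\otimes V$. The first equation of \eqref{eq:three} says the same of $m_v^+$. Hence
\begin{equation}\label{eq:perp}
m_v^-\perp s_x\otimes V\qquad\text{and}\qquad m_v^-\perp V\otimes s_x .
\end{equation}

Put
$$\mu=\langle Rs^-,s^+\rangle,\qquad\nu=\langle Rs^-,s^-\rangle\in{\mathbb R},\qquad\delta=\sum_l|R(t\otimes e_l)|^2=\sum_{j,k}|D_j^*e_k|^2,$$
and note that $\sum_ks_k\otimes e_k=s^+-s^-$. By \eqref{eq:B1}, \eqref{eq:three} and \eqref{eq:trace0},
\begin{align*}
2(\mu-\nu)&=\sum_{j,k}\big\langle(\nabla_{\overline{s_j}}B)(s_k,e_k),e_j\big\rangle=\sum_{j,k}\big\langle[s_k,D_j^*e_k],e_j\big\rangle=\sum_l\langle m_{e_l},R(t\otimes e_l)\rangle=2\delta,\\
\nu-2\,{\rm Re}\,\mu&=\sum_{j,k}\langle R_{s_k\overline{s_j}}\,e_k,e_j\rangle=-\sum_{j,k}\langle D_j^*e_k,D_k^*e_j\rangle=-\delta .
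\end{align*}
It follows that $\mu=0$.

For any $u\in V\otimes V$, \eqref{eq:m} gives
\begin{equation}\label{eq:Lu}
\langle Lu,t\otimes v\rangle=\big\langle u,R\big((t\otimes v)^+\big)\big\rangle=-\tfrac12\langle u,m_v^-\rangle .
\end{equation}
So by \eqref{eq:perp}, the vector field $W$ defined by $\langle W,v\rangle=\langle Ls,t\otimes v\rangle$ vanishes identically. Its divergence is
$$0=\sum_l\langle(\nabla_lL)s,t\otimes e_l\rangle+\sum_l\langle L\nabla_ls,t\otimes e_l\rangle+\langle Ls,s^+-s^-\rangle .$$
Let $\kappa=\sum_l|m_{e_l}^-|^2$. The third term is $\mu=0$. The second is $\frac12\kappa$, by \eqref{eq:m} and \eqref{eq:Lu}. For the first, \eqref{eq:L} and \eqref{eq:trace0} give
$$2(\nabla_lL)s=Lm_{e_l}-\sum_kL([e_l,e_k],s_k).$$
By \eqref{eq:Lu} and \eqref{eq:perp}, the first term is therefore $-\frac14\kappa$. Hence $\kappa=0$, which proves Claim 4.

\medskip
We can now finish the proof. By Claim 4, $m_v=2R(t\otimes v)=2L(t,v)$. Since $\nabla_tL=0$, \eqref{eq:L} gives $m_{[p,v]}=0$, so that
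$$J(p,s_y,v)=[[p,s_y],v]-[[v,s_y],p].$$
By \eqref{eq:dR} we have $\nabla'm=0$, and by \eqref{eq:m} we have $(\nabla_ps)_y=\frac12[p,s_y]$. Differentiating $[s_y,v]$ therefore gives
$$\tfrac12[[p,s_y],v]=\tfrac13J(p,s_y,v).$$
So $[[p,s_y],v]$ is skew in $p,v$, and the right side equals $\frac23[[p,s_y],v]$. Hence $[p,s_y]\in\fz$. It is also orthogonal to $\fz$ by Claim 1, so it vanishes. Thus $s_y\in\fz$ and $\fz$ is parallel. By \eqref{eq:m}, $R$ vanishes on $\fz\otimes V$ and on $V\otimes\fz$. Finally $T(V,\fz)\subset\fa\subset\fz$. So $\fz$ is a null ideal over $U$, as required.
\end{proof}

\begin{proposition}\label{prop:ss}
Let $(M,g)$ be a compact NTP manifold with $H=0$, and let $\fa$ be a maximal null ideal. Then at every point, $\fa^\perp$ with the reduced bracket has no non-zero abelian ideal.
\end{proposition}

\begin{proof}
Let
$$\fn=\{x\in V:\ f_j(v+\zeta x)=f_j(v)\ \text{ for all } j\geq1,\ v\in V,\ \zeta\in\C\}.$$
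This is a parallel subbundle by Proposition \ref{prop:parallel}. It contains $\fa$, and $T(V,\fn)\subset\fn$ by Lemma \ref{lem:traces}. For $x\in\fn$ we have $f_j(x)=f_j(0)=0$, so $\ad_x$ is nilpotent. If $x$ lies in an abelian ideal, then $\ad_{v+\zeta x}$ and $\ad_v$ induce the same maps on that ideal and on the quotient, so $x\in\fn$. It therefore suffices to prove that $\fn$ is a null ideal, for then $\fn=\fa$.

The leaves of $\fn$ are complete totally geodesic complex submanifolds. Their torsion and curvature are the restrictions of $T$ and $R$. By Proposition \ref{prop:nil}, applied to their universal covers, they are Chern flat.

Every curvature operator preserves $\fn$ and $\fn^\perp$. Let $u,u'\in\fn$ and $x\in\fn^\perp$. Since $(\nabla_{\bar y}T)(x,u)\in\fn$, \eqref{eq:B1} gives $R_{u\bar y}x=0$. Taking adjoints, $R_{y\bar u}x=0$ as well. In particular $R_{u\bar u'}=0$ on all of $V$, so Lemma \ref{lem:Liouville} applies to $\fn$. By \eqref{eq:NTP} we may take $\Theta=T(\gamma',\cdot)$, and we get $(\nabla_{\bar u}T)(u,\cdot)=0$. Polarization and \eqref{eq:B1} give $R_{y\bar u'}u=0$. So $R_{y\bar u}=R_{u\bar y}=0$ for all $y\in V$. Now \eqref{eq:H0} gives $R_{y\bar zu\bar u'}=0$ for all $y,z\in V$. Hence $\fn$ is a null ideal.
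\end{proof}

\section{NTP manifolds with \texorpdfstring{$c=0$}{c = 0}: the semisimple part}

We begin with the model. That the quadric yields non-flat compact manifolds with $H=0$ was discovered by Qin and Tian \cite[Theorem E]{QT}. We also need \eqref{eq:NTP}, and we check everything by invariant theory.

\begin{lemma}\label{lem:quadric}
The manifold $(Q^7,g_Q)$ has compact quotients. It is NTP, has $H=0$, and is not Chern flat.
\end{lemma}

\begin{proof}
Since the isotropy group is compact, any torsion-free cocompact lattice in ${\rm Spin}_0(1,7)$ gives a compact quotient. The isotropy representation is $V={\mathbb R}^7\otimes\C$. We scale $g_Q$ so that $\langle x,y\rangle=x\cdot\bar y$, where $x\cdot y$ is the holomorphic metric of the quadric. As $G_2$-modules, $S^2V={\bf1}\oplus{\bf27}$ and $\Lambda^2V={\bf7}\oplus{\bf14}$.

There is no invariant covector, so $\tau=0$. By invariance, $(\nabla_xT)(x,y)=a(x\cdot x)y+b(x\cdot y)x$. Putting $y=x$ gives $a+b=0$, and tracing over $y$ gives $7a+b=0$. So $g_Q$ is NTP.

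There is no invariant in $V^*\otimes S^2V^*$, so the holomorphic metric is parallel. Hence each $R_{x\bar y}$ is skew for it, and $H(x)=0$ for real $x$. By invariance, $R_{x\bar xx\bar x}=a'(|x|^4-|x\cdot x|^2)$ for a constant $a'$. The invariant holomorphic volume form gives $\rho_1=0$, and then $\rho_3=0$ by \eqref{eq:rho}. The mean of $H$ over the unit sphere is a multiple of $\tr\rho_1+\tr\rho_3$. So $a'=0$.

If $g_Q$ were Chern flat, then $Q^7$ would be a Lie group by \cite{Boothby}. This is impossible, since $Q^7$ is homotopy equivalent to $S^7$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm}}]
By Proposition \ref{prop:nonzero} we may assume that $c=0$. Let $\fa$ be a maximal null ideal, and give $\fs=\fa^\perp$ the reduced bracket $B$. By Proposition \ref{prop:ss} and (M2), each fiber of $\fs$ is a sum of simple ideals and its Killing form $\beta$ is non-degenerate. By Proposition \ref{prop:parallel}, $\beta$ is parallel. So $R_{x\bar y}$ is $\beta$-skew on $\fs$ and zero on $\fa$. Hence $\rho_1=0$, and therefore $\rho_2=0$.

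By Lemma \ref{lem:traces}, $\beta(B(\cdot,\cdot),\cdot)$ is a $3$-form on $\fs$, and so is its covariant derivative. By \eqref{eq:B1}, the tensor $\beta\big(R_{x\bar y}z+\frac12(\nabla_{\bar y}B)(x,z),w\big)$ is then symmetric in $x,z$ and skew in $z,w$. So it vanishes:
\begin{equation}\label{eq:skew}
R_{x\bar y}z=-\tfrac12(\nabla_{\bar y}B)(x,z).
\end{equation}
Thus the self-adjoint operator $R$ kills $S^2V$, which gives $L=0$.

\medskip
\noindent{\bf Claim A.} After passing to a finite cover, the simple ideals of $\fs$ form parallel subbundles.
\smallskip

Work on the universal cover, and let $\fs=\bigoplus\fs_i$ be the decomposition into simple ideals at one point. The holonomy group is connected and fixes the polynomial
$$\det(\lambda-\ad_v|_{\fs})=\prod_i\det(\lambda-\ad_v|_{\fs_i}).$$
It therefore fixes each of the finitely many factors that are monic in $\lambda$. So it fixes the Killing form $\beta_i$ of each $\fs_i$, viewed as a form on $\fs$, and preserves $\fs_i=\bigcap_{j\neq i}\ker\beta_j$.

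Extend $\fs_i$ to a parallel subbundle, and let $\Theta$ be the component of $B$ in ${\rm Hom}(V\otimes\fs_i,V/\fs_i)$. Then $\nabla''\Theta=0$ by \eqref{eq:skew}, and $|\nabla'\Theta|\leq C|\Theta|$ by \eqref{eq:dT}. Since $\Theta$ vanishes at one point, it vanishes everywhere, so $\fs_i$ is an ideal at every point. It is everywhere simple, since a splitting at another point would propagate in the same way. The deck group permutes the finitely many $\fs_i$, and Claim A follows.

\medskip
Let $E$ be one of these subbundles. No simple Lie algebra has dimension $7$, so either all fibers of $E$ are Lie algebras or all are isomorphic to $\M$. Since $\rho_2=0$, formula \eqref{eq:Bochner} shows that $\nabla'(B|_E)\equiv0$ if and only if $\nabla''(B|_E)\equiv0$. By \eqref{eq:dT} and \eqref{eq:skew}, $E$ is flat if and only if its fibers are Lie algebras.

Let $h_0$ be the standard Hermitian form on $\M$, defined by the real imaginary octonions.

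\medskip
\noindent{\bf Claim B.} If $E$ is not flat, then there is a constant $\lambda>0$ such that each fiber of $E$, with its bracket and metric, is isomorphic to $(\M,\lambda h_0)$.
\smallskip

We use the following standard facts about $E\cong\M$. First, $\mathfrak{so}(E,\beta)=\mathfrak g_2\oplus\ad E$, where $\mathfrak g_2$ is the derivation algebra. Second, $\psi(u,x,z,w)=\beta(J(u,x,z),w)$ is a $4$-form. Viewed through $\beta$ as an endomorphism $\Psi$ of $\Lambda^2E={\bf7}\oplus{\bf14}$, it acts on the two summands by distinct non-zero scalars.

Parallel transport preserves $\beta$, and the brackets isomorphic to $\M$ with Killing form $\beta$ make up one orbit of the orthogonal group. So $\nabla_{\bar y}(B|_E)$ lies in $\mathfrak{so}(E,\beta)\cdot B=(\ad E)\cdot B$. By \eqref{eq:skew}, there is an antilinear map $u:E\to E$ with $R_{x\bar y}z=J(u(y),x,z)$ for $x,y,z\in E$.

Define an antilinear isomorphism $\sigma$ of $E$ by $\langle x,y\rangle=\beta(x,\sigma y)$. It is parallel. The equation $L=0$ says that $\psi(u(y),\cdot,\cdot,\sigma y)=0$, so $u(y)\wedge\sigma y=0$ for all $y$. Hence $u$ is a multiple of $\sigma$, and $R=a\Psi$ on $\Lambda^2E$ for a function $a$. As $E$ is not flat, $a\neq0$ on a dense open set. There the summands ${\bf7}$ and ${\bf14}$ are orthogonal, being eigenspaces of the self-adjoint operator $R$.

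At such a point identify $E$ with $\M$, and write the metric as $h_0(e^A\cdot,\cdot)$ with $A$ self-adjoint for $h_0$. The two summands are also orthogonal for $h_0$. So they are preserved by $\Lambda^2e^A$, and hence by its logarithm, the derivation induced by $A$. Their stabilizer in $\mathfrak{gl}(E)=\C\oplus\mathfrak g_2\oplus{\bf7}\oplus{\bf27}$ is a subalgebra containing $\C\oplus\mathfrak g_2$. If it contained ${\bf7}$ or ${\bf27}$, it would contain $\mathfrak{so}(E,\beta)$, which is irreducible on $\Lambda^2E$. So $A\in\C\oplus\mathfrak g_2$, and $e^{A/2}$ is a scalar multiple of an automorphism of $\M$. Thus the fiber is isomorphic to $(\M,\lambda h_0)$. The factor $\lambda$ is determined by $|\beta|$, which is constant. Claim B follows by continuity.

\medskip
Let $E_1,\dots,E_r$ be the non-flat summands, and let $E_0$ be the sum of $\fa$ and the flat ones. At a general point, the operators $R_{x\bar y}$ with $x,y\in E_i$, $i\geq1$, span $\mathfrak{so}(E_i,\beta)$, because $\Psi$ is invertible. By \eqref{eq:skew} they kill $E_j$ for $j\neq i$. Their span is closed under adjoints, so $V=E_0\oplus\cdots\oplus E_r$ is an orthogonal parallel splitting.

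The $\fa$-valued tensor $T-B$ is killed by $\nabla''$, hence is parallel by \eqref{eq:Bochner}. So it is annihilated by every $\mathfrak{so}(E_i,\beta)$, and it must vanish whenever an argument lies in some $E_i$ with $i\geq1$. Thus $T$ is block diagonal. The difference between $\nabla$ and the Levi-Civita connection is then block diagonal too. By de Rham's theorem, the universal cover of $M$ is a Hermitian product $M_0\times\cdots\times M_r$.

The factor $M_0$ is complete, simply connected and Chern flat, and its torsion is parallel. So it is a complex Lie group with a left-invariant metric.

Let $i\geq1$. By Claim B, a constant multiple $\sigma_0$ of $\sigma$ is the conjugation of $E_i$ with respect to the real imaginary octonions. It is a parallel antilinear automorphism of the torsion of $M_i$. Conjugating \eqref{eq:dT} by $\sigma_0$ gives $\nabla_{\bar y}T=\frac13T_{\sigma_0y}\cdot T$. So the Hermitian connection
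$$\widetilde\nabla_{y+\bar y}=\nabla_{y+\bar y}-\tfrac13\,T_{y+\sigma_0y}$$
preserves $\sigma_0$ and $T$. By \eqref{eq:skew}, $R$ is a universal expression in $\sigma_0$ and $T$. Hence the torsion and curvature of $\widetilde\nabla$ are $\widetilde\nabla$-parallel and are determined by $(\M,\lambda h_0)$.

Two complete simply connected manifolds with such connections, and with isomorphic torsion and curvature at a point, are affinely isomorphic by a map extending the given linear isomorphism \cite[Chapter VI, \S7]{KN}. Here that map also preserves the parallel metric and complex structure. So up to scale there is only one possibility for $M_i$. By Lemma \ref{lem:quadric}, the whole argument applies to a compact quotient of $Q^7$, for which necessarily $r=1$ and $M_0$ is a point. Therefore each $M_i$ is homothetic to $(Q^7,g_Q)$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
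K\"ahler manifolds and compact Chern flat manifolds have $\nabla T=0$. If $n\leq6$, then $r=0$ in Theorem \ref{thm}. If $n\geq7$, the product of a compact quotient of $Q^7$ with a flat torus is NTP, has $H=0$, and is not Chern flat, hence not K\"ahler. This proves (1).

For vectors of type $(1,0)$, the formula $\nabla^b_x=\nabla_x-T_x$ and \eqref{eq:B2} give $R^b(x,y)z=(\nabla_zT)(x,y)$. So $R^b$ is of type $(1,1)$ if and only if $\nabla'T=0$. In that case $g$ is NTP, and $J=0$ by \eqref{eq:B2}. The torsion algebra of a quadric factor is $\M$, which is not a Lie algebra, so again $r=0$. This proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} V.~Apostolov, J.~Davidov and O.~Mu\v{s}karov, {\em Compact self-dual Hermitian surfaces}, Trans. Amer. Math. Soc. {\bf 348} (1996), 3051--3063.

\bibitem{BG} A.~Balas and P.~Gauduchon, {\em Any Hermitian metric of constant nonpositive (Hermitian) holomorphic sectional curvature on a compact complex surface is K\"ahler}, Math. Z. {\bf 190} (1985), 39--43.

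\bibitem{Boothby} W.~Boothby, {\em Hermitian manifolds with zero curvature}, Michigan Math. J. {\bf 5} (1958), 229--233.

\bibitem{CZ1} S.~Chen and F.~Zheng, {\em Bismut torsion parallel metrics with constant holomorphic sectional curvature}, arXiv:2405.09110.

\bibitem{CZ2} S.~Chen and F.~Zheng, {\em Hermitian connections with parallel torsion and constant holomorphic sectional curvature}, arXiv:2609.33374.

\bibitem{CZ3} S.~Chen and F.~Zheng, {\em Hermitian threefolds with constant holomorphic sectional curvature}, arXiv:2609.39282.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, {\em Foundations of Differential Geometry}, Vol.~I, Interscience, 1963.

\bibitem{KY} T.~Kobayashi and T.~Yoshino, {\em Compact Clifford--Klein forms of symmetric spaces---revisited}, Pure Appl. Math. Q. {\bf 1} (2005), 591--663.

\bibitem{Kuzmin} E.~N.~Kuzmin, {\em Structure and representations of finite dimensional Malcev algebras}, Quasigroups Related Systems {\bf 22} (2014), 97--132.

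\bibitem{Morrey} C.~B.~Morrey, {\em On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I}, Amer. J. Math. {\bf 80} (1958), 198--218.

\bibitem{PZ} F.~Podest\`a and F.~Zheng, {\em A note on compact homogeneous manifolds with Bismut parallel torsion}, arXiv:2310.14002.

\bibitem{QT} X.~Qin and Y.~Tian, {\em Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples}, arXiv:2609.25762.

\bibitem{HW} H.~Wang, {\em Bismut-torsion-parallel Hermitian manifolds with constant Chern holomorphic sectional curvature}, arXiv:2608.13386.

\bibitem{WZ1} Q.~Wang and F.~Zheng, {\em Balanced Bismut torsion-parallel fourfolds with constant holomorphic sectional curvature}, arXiv:2608.00457.

\bibitem{WZ2} Q.~Wang and F.~Zheng, {\em Balanced Bismut torsion-parallel manifold with constant holomorphic sectional curvature}, arXiv:2609.26089.

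\bibitem{WZ3} Q.~Wang and F.~Zheng, {\em Compact Hermitian manifolds of nonzero constant Chern holomorphic sectional curvature are K\"ahler}, arXiv:2612.20899.

\bibitem{ZZ} Q.~Zhao and F.~Zheng, {\em Curvature characterization of Hermitian manifolds with Bismut parallel torsion}, arXiv:2407.10497.

\end{thebibliography}

\end{document}
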